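# The classification of generalized Kähler solvmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in all dimensions, which compact solvmanifolds carry invariant generalized Kähler structures. The universal cover is a product of a flat factor and members of one infinite series of solvable groups $G_m$, of dimension $2m(m+1)$. The group $G_1$ models Inoue surfaces. The groups $G_m$ with $m\ge2$ give new generalized Kähler geometries. They have $m$-step nilradical, and they have compact quotients built from units of dihedral number fields. This answers a question of Brienza and Fino: the nilradical must be abelian in dimensions below 12, and need not be from dimension 12 on.

## 1. Introduction

A *generalized Kähler* (GK) structure is a metric $g$ with two orthogonal complex structures $J_\pm$ such that $d^c_+\omega_+=-d^c_-\omega_-$ and this 3-form is closed [Gu]. In particular $g$ is pluriclosed (SKT). A *solvmanifold* is a quotient $\Gamma\backslash G$ of a simply connected solvable Lie group by a lattice.

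We consider GK structures whose complex structures are left-invariant. By averaging, the metric can then be taken left-invariant as well [BF, §6]. Non-invariant complex structures are not treated here.

**Previous results.**

- A Kähler solvmanifold is a finite quotient of a complex torus (Hasegawa [Ha]).
- A nilpotent Lie algebra with a GK structure is abelian (Cavalcanti [Ca]). One with an SKT structure is at most 2-step (Arroyo–Nicolini [AN]).
- Non-Kähler GK solvmanifolds include Inoue surfaces of type $S_M$ [AG], the example of Fino–Tomassini [FT], and pluriclosed Oeljeklaus–Toma manifolds (see [SW]).
- Classifications were known in dimension four [BM]. In dimension six they were known for almost abelian algebras [FP1] and for unimodular algebras with nilradical of codimension two [BF]. Further examples and obstructions are in [FP2, BF].

All these compact examples have abelian nilradical. Brienza and Fino [BF] point out that no general restriction on GK solvmanifolds is known, and they ask whether the nilradical is always abelian. The other general problem they discuss, the Fino–Vezzoni conjecture, has since been proved in the locally homogeneous case by Kwong [Kw].

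**The model algebras.** Let $m\ge1$ and $n=2m+1$. For $p\ne q$ in $\mathbb Z/n$, the *height* $\operatorname{ht}(p,q)\in\{1,\dots,2m\}$ is the residue of $q-p$. Consider the complex Lie algebra with basis $e_{pq}$, $\operatorname{ht}(p,q)\le m$, whose only nonzero brackets, up to antisymmetry, are
$$[e_{pq},e_{qr}]=e_{pr}\qquad\text{when }\operatorname{ht}(p,q)+\operatorname{ht}(q,r)\le m .$$
Let $\mathfrak n_m$ be its real form for the conjugation $\bar e_{pq}=-e_{-q,-p}$. It is nilpotent of step exactly $m$.

Let $\mathfrak t_m$ be the space of derivations $e_{pq}\mapsto(t_p-t_q)e_{pq}$ with $t_{-p}=-\bar t_p$. Then $\mathfrak t_m=\mathfrak a_m\oplus\mathfrak c_m$, where the $t_p$ are real on $\mathfrak a_m$ and imaginary on $\mathfrak c_m$. Both summands have dimension $m$. Let $G_m$ be the simply connected group with Lie algebra $\mathfrak g_m=\mathfrak a_m\ltimes\mathfrak n_m$. Its dimension is $2m(m+1)$.

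**Theorem A.** *The group $G_m$ has a left-invariant GK structure that is invariant under $\mathfrak c_m$. For a suitable complement $\mathfrak b$ of $\mathfrak c_m$ in $\mathfrak t_m$, the simply connected group with Lie algebra $\mathfrak b\ltimes\mathfrak n_m$ has both a lattice and a left-invariant GK structure.*

**Theorem B.** *Let $\Gamma\backslash G$ be a solvmanifold of even dimension. It has an invariant GK structure if and only if*
$$\mathfrak g\cong\mathfrak b\ltimes(\mathfrak n_{m_1}\oplus\dots\oplus\mathfrak n_{m_k}\oplus\mathbb C^l),\qquad k,l\ge0,\tag{1.1}$$
*where $\mathfrak b$ is abelian and acts through a linear map $\mathfrak b\to\bigoplus_j\mathfrak t_{m_j}\oplus\mathfrak u(1)^l$ whose projection to $\bigoplus_j\mathfrak a_{m_j}$ is onto.*

*Moreover, $G$ with any left-invariant GK structure is isomorphic, as a bi-Hermitian manifold, to a product $G_{m_1}\times\dots\times G_{m_k}\times\mathbb R^{2d}$ of left-invariant GK structures.*

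By Theorem A, every list $m_1,\dots,m_k$ occurs.

**Corollary C.**

1. *A solvmanifold with an invariant GK structure and nilradical of step $m\ge2$ has dimension at least $2m(m+1)$. This is sharp for every $m$. In particular, non-abelian nilradicals first occur in dimension 12.*
2. *If $G$ is completely solvable and $\Gamma\backslash G$ has an invariant GK structure, then $G$ is abelian.*
3. *There are SKT solvmanifolds with nilradical of any prescribed step, and with arbitrarily large derived length.*

Theorem A is proved in §3. Sections 4 and 5 develop a structure theory for all solvable GK Lie algebras, without assuming a lattice. In §§6–7 a lattice supplies a Galois action. This action produces a root system, which we show to be a sum of systems of type $A_{2m}$.

## 2. GK algebras

Write $\mathrm i=\sqrt{-1}$. A *GK algebra* is a real Lie algebra $\mathfrak d$ with a nondegenerate invariant symmetric form $\langle\,,\rangle$ and commuting orthogonal complex structures $I,J$ such that:

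- the $\mathrm i$-eigenspaces $L_I,L_J\subset\mathfrak d_{\mathbb C}$ are subalgebras;
- the form $(u,v)=-\langle IJu,v\rangle$ is positive definite.

Put $F(u,v,w)=\langle[u,v],w\rangle$. Let $T^-$ denote the $J$-antilinear part of an operator $T$. The condition on $L_J$ is equivalent to each of
$$F(u,v,w)=F(Ju,Jv,w)+F(Ju,v,Jw)+F(u,Jv,Jw),\tag{2.1}$$
$$(\operatorname{ad}Ju)^-=J(\operatorname{ad}u)^-.\tag{2.2}$$
The same holds for $I$. In particular, if $\zeta$ is central, then $\operatorname{ad}I\zeta$ commutes with $I$ and $\operatorname{ad}J\zeta$ commutes with $J$.

The word *skew* and the symbol $\perp$ refer to $\langle\,,\rangle$. The words *symmetric* and *antisymmetric*, and the transpose $T^t$, refer to $(\,,)$. A skew operator is antisymmetric if it commutes with $IJ$, and symmetric if it anticommutes with $IJ$. We call a skew operator *unitary* if it commutes with both $I$ and $J$.

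Gualtieri's equivalence [Gu], applied to left-invariant sections of $TG\oplus T^*G$, gives the following dictionary.

> Left-invariant GK structures on $G$ correspond to GK algebras $\mathfrak d$ with an ideal $\mathfrak i=\mathfrak i^\perp$ such that $\mathfrak d/\mathfrak i=\mathfrak g$.

Indeed, such an ideal is abelian. The isotropic complement $IJ\mathfrak i$ identifies $\mathfrak d$ with $\mathfrak g\oplus\mathfrak g^*$, with the Courant bracket twisted by a closed 3-form. The tensors $g,J_\pm$ come from $\langle\,,\rangle$ and $I$ by projecting the two eigenspaces of $IJ$ onto $\mathfrak g$.

If $\mathfrak g$ is solvable, so is $\mathfrak d$. The nilradical $\mathfrak N$ of $\mathfrak d$ then consists of the ad-nilpotent elements. We have $\mathfrak N^\perp\subset\mathfrak i\subset\mathfrak N$, and $\mathfrak n=\mathfrak N/\mathfrak i$ is the nilradical of $\mathfrak g$. Derivations of a solvable algebra take values in its nilradical. Hence
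$$\text{every skew derivation kills }\mathfrak N^\perp;\ \text{in particular }\mathfrak N^\perp\text{ is central.}\tag{2.3}$$

**Modification.** Suppose $\mathfrak g=\mathfrak b\ltimes\mathfrak n'$ with $\mathfrak b$ abelian. Let $\kappa(b)$, $b\in\mathfrak b$, be a linear family of commuting derivations that preserve $\mathfrak n'$, kill $\mathfrak b$, and annihilate $(g,J_\pm)$. Adding $\kappa$ to the action of $\mathfrak b$ gives a subalgebra of $\mathfrak g\rtimes\kappa(\mathfrak b)$ whose group $G'$ acts simply transitively on $G$. So the same tensors at the identity define a left-invariant GK structure on $G'$, isomorphic to the one on $G$.

## 3. Proof of Theorem A

**The GK structure.** Index $\mathbb C^n$ by $-m,\dots,m$. Realize $\mathfrak{su}(m+1,m)$ as the real form of $\mathfrak{sl}_n(\mathbb C)$ with $\bar E_{pq}=-E_{-q,-p}$. Let $\mathfrak s$ be its subalgebra of upper triangular matrices with real diagonal, and identify the diagonal part with $\mathfrak a_m$.

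By the Iwasawa decomposition, the group of $\mathfrak s$ acts simply transitively on the Hermitian symmetric space of $SU(m+1,m)$. So $\mathfrak s$ has a Kähler structure invariant under the compact diagonal algebra $\mathfrak c_m$. Therefore $\mathfrak d=\mathfrak s\ltimes\mathfrak s^*$ is a GK algebra on which $\mathfrak c_m$ acts by unitary derivations.

For $p<q$ put $e_{pq}=E_{pq}$, and let $e_{qp}\in\mathfrak s^*_{\mathbb C}$ be the dual vector. Then $\bar e_{pq}=-e_{-q,-p}$ for all $p\ne q$. Up to permutation, the only nonzero values of $F$ on these vectors are $F(e_{pq},e_{qr},e_{rp})=1$ for $p<q<r$. Consequently, for $p\neq r$,
$$[e_{pq},e_{qr}]=\begin{cases}e_{pr}&\text{if }\operatorname{ht}(p,q)+\operatorname{ht}(q,r)<n,\\0&\text{otherwise.}\end{cases}$$
Also $[e_{pq},e_{qp}]\in\mathfrak a_m^*\otimes\mathbb C$, and $\mathfrak a_m^*$ is central. The cyclic symmetry of these brackets is known; see [BV, BR].

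We now replace the ideal $\mathfrak s^*$ by another one, in the spirit of T-duality [CG]:
$$\mathfrak i_{\mathbb C}=(\mathfrak a_m^*\otimes\mathbb C)\oplus\operatorname{span}\{e_{pq}:\operatorname{ht}(p,q)>m\}.$$
This is an ideal, stable under conjugation and under $\mathfrak c_m$. Exactly one of $(p,q)$ and $(q,p)$ has height greater than $m$, so $\mathfrak i=\mathfrak i^\perp$. The quotient $\mathfrak d/\mathfrak i$ is $\mathfrak g_m$. This proves the first assertion. By modification, $\mathfrak b\ltimes\mathfrak n_m$ has a GK structure for every complement $\mathfrak b$ of $\mathfrak c_m$.

**The lattice.** We use units, as in [OT]. There is a non-real Galois number field $L\subset\mathbb C$ with dihedral group $\langle\rho,c\rangle$ of order $2n$, where $\rho$ has order $n$ and $c$ is complex conjugation. For example, take a prime $\ell\equiv1\pmod{4n}$. The ring class field of $\mathbb Z[\ell\,\mathrm i]$ is cyclic of degree $(\ell-1)/2$ over $\mathbb Q(\mathrm i)$ and dihedral over $\mathbb Q$ [Co, §§7, 9]. Let $L$ be its subfield of degree $n$ over $\mathbb Q(\mathrm i)$.

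The Galois group acts on $\bigoplus Le_{pq}\subset\mathfrak n_m\otimes\mathbb C$ by semilinear automorphisms, with
$$\rho e_{pq}=e_{p+1,q+1},\qquad ce_{pq}=-e_{-q,-p}.$$
By Galois descent, the fixed points are a rational form of $\mathfrak n_m$. The fixed points with coefficients in $\mathcal O_L$ form a full lattice $\Lambda$ in it. By Malcev's theorem [Ra, Ch. II], $\exp\Lambda$ generates a lattice $\Gamma_N$ in the simply connected group of $\mathfrak n_m$.

The field $K=L\cap\mathbb R$ has embeddings $\rho^k|_K$, $k\in\mathbb Z/n$, and $\overline{\rho^ku}=\rho^{-k}u$ for $u\in K$. So it has one real and $m$ complex places. For a positive unit $u\in K$, define an automorphism $\theta_u$ on generators by
$$\theta_u\,e_{m+k,m+k+1}=\rho^k(u)\,e_{m+k,m+k+1}.$$
It commutes with the Galois action, so it preserves $\Lambda$ and $\Gamma_N$. It lies in $\exp\mathfrak t_m$ because $\prod_k\rho^k(u)=1$.

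By Dirichlet's unit theorem, there are positive units $u_1,\dots,u_m$ and logarithms $D_j\in\mathfrak t_m$ of the $\theta_{u_j}$ whose projections form a basis of $\mathfrak a_m$. Take $\mathfrak b=\operatorname{span}(D_j)$. Then $(\bigoplus\mathbb ZD_j)\ltimes\Gamma_N$ is the required lattice. ∎

For $m=1$ this gives Inoue surfaces. For $m=2$ the complexified nilradical has five generators arranged in a pentagon, with neighbours not commuting. It has codimension two, which is the setting of [BF].

The "if" part of Theorem B also follows. An even-dimensional algebra (1.1) is a modification of $\bigoplus\mathfrak g_{m_j}\oplus\mathbb C^{d}$ for some $d\ge l$.

## 4. Blocks

In §§4–5, $\mathfrak d$ is any solvable GK algebra. The next lemma, and Step 2 of Proposition 4.2, are versions of classical arguments for $j$-algebras [PS].

**Lemma 4.1.** *Let $J$ be an orthogonal complex structure on a Euclidean space. Let $K,R$ be antisymmetric and $J$-linear, and let $P$ be symmetric and $J$-antilinear. Suppose that $X=K+P$ and $A=R+JP$ satisfy $[A,X]=2X$. Then $h=JP$ is symmetric, $R$ commutes with $h$ and $X$, and*
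$$h^3=h,\qquad X=J(h^2-h).$$

Thus $X$ equals $2J$ on the eigenspace $\{h=-1\}$, maps it onto $\{h=1\}$, and kills the other eigenspaces. In particular $[h,X]=2X$ and $[X,X^t]=4h$.

*Proof.* Write $\dot T=[R,T]$. The linear and antilinear parts of the hypothesis are
$$\dot K+2JP^2=2K,\qquad \dot P+J[P,K]=2P .$$
Multiply the second equation by $\dot P$ and take traces. Using $\operatorname{tr}(T\dot T)=0$, we get
$$\operatorname{tr}\dot P^2=\operatorname{tr}\big(KJ(P\dot P+\dot PP)\big)=-\operatorname{tr}(\dot KJP^2)=\tfrac12\operatorname{tr}\dot K^2 .$$
Since $\dot P$ is symmetric and $\dot K$ is antisymmetric, both vanish. The two equations now give $K=JP^2$ and $P^3=P$. ∎

Call $a\in\mathfrak d$ *admissible* if $\operatorname{ad}a$ has simple eigenvalues $2$ and $-2$, and all its other eigenvalues have real part in $\{0,\pm1\}$. Real parts then give a grading $\mathfrak d=\bigoplus_{|k|\le2}\mathfrak d_k$, with $\mathfrak d_2=\mathbb Rx$ and $\mathfrak d_{-2}=\mathbb Ry$. We have
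$$0\ne[x,y]\in\mathfrak N^\perp.\tag{4.1}$$
Indeed, $\langle a,[x,y]\rangle=2\langle x,y\rangle\neq0$. Also $\mathfrak N$ is graded, and its elements of degree $0$ kill $x$.

A *block* is a subalgebra $S$ with a basis $z$, $x=Iz$, $y=Jz$, $a=IJz$, such that $\langle z,z\rangle=0$, $a$ is admissible, and
$$[a,x]=2x,\qquad[a,y]=-2y,\qquad[x,y]=-2z .$$
By (4.1), $z$ is central in $\mathfrak d$. The only nonzero pairings of basis vectors are $\langle x,y\rangle=-\langle z,a\rangle=(z,z)$. The notion is symmetric under $(I,J,z)\mapsto(J,I,-z)$.

**Proposition 4.2.** *If $\zeta$ is central and $\operatorname{ad}I\zeta$ or $\operatorname{ad}J\zeta$ is not unitary, then $\mathfrak d$ contains a block.*

*Proof.* By symmetry, assume that $D=\operatorname{ad}I\zeta$ is not unitary. It commutes with $I$.

*Step 1: deform $L_J$ until positivity fails.* Write $L_I=\ell_+\oplus\ell_-$, where $\ell_+=L_I\cap L_J$ and $\ell_-=L_I\cap\bar L_J$. The Hermitian form $\beta(u,v)=\langle u,\bar v\rangle$ on $L_I$ is positive on $\ell_+$ and negative on $\ell_-$. It is preserved by $e^{tD}$ for real $t$.

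Maximal positive subspaces are the graphs of strict contractions $\ell_+\to\ell_-$. Suppose $e^{\tau D}\ell_+$ were positive for all $\tau\in\mathbb C$. Liouville's theorem would give $D\ell_+\subset\ell_+$, and $D$ would be unitary. So, after multiplying $\zeta$ by a real number, $e^{\tau D}\ell_+$ is positive for $0\le\operatorname{Im}\tau<1$ but not for $\tau=\mathrm i$.

The subspace $P_+=e^{\mathrm iD}\ell_+$ is semipositive. Its $\beta$-orthogonal $P_-=e^{-\mathrm iD}\ell_-$ is seminegative. Their common kernel $P_0=P_+\cap P_-$ is nonzero. The space $L'=e^{\mathrm iD}L_J=P_+\oplus\bar P_-$ is a maximal isotropic subalgebra. Hence
$$L'\cap\bar L'=P_0\oplus\bar P_0=\mathfrak k_{\mathbb C}$$
for a nonzero isotropic $I$-invariant subalgebra $\mathfrak k$. On $\mathfrak k^\perp/\mathfrak k$, the image of $L'$ defines an orthogonal complex structure $J'$. It commutes with $I$ and with $\operatorname{ad}\mathfrak k$, and $-\langle IJ'\cdot,\cdot\rangle$ is positive definite.

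We claim that $\beta(Du,u)\ne0$ for $0\neq u\in P_0$. Let $u(\tau)\in e^{\tau D}\ell_+$ be the vector with the same $\ell_+$-component as $u$. The function $f(\tau)=\beta(u(\tau),u)$ is holomorphic near $\mathrm i$ and vanishes at $\mathrm i$. By Cauchy–Schwarz, its real part is positive for $0\le\operatorname{Im}\tau<1$. Hopf's lemma gives $\beta(Du,u)=f'(\mathrm i)\ne0$.

Put $\varphi=\langle I\zeta,\cdot\rangle$, and define $\omega(u,v)=\varphi([u,v])=\langle Du,v\rangle$ on $\mathfrak k$. This form is $I$-invariant. By the claim, $\omega(u,Iu)$ is definite.

*Step 2: find an admissible element.* By Lie's theorem, a minimal ideal $\mathfrak r$ of $\mathfrak k$ is abelian and can be identified with $\mathbb R$ or $\mathbb C$, so that $[u,r]=\lambda(u)r$ for a character $\lambda$. Put $\mu(r)=\lambda(Ir)$. The form $\omega(Ir,r)=\varphi(\mu(r)r)$ is definite, so $\mu$ is injective. Integrability gives
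$$[Ir,Ir']=I\big(\mu(r)r'-\mu(r')r\big).$$
Applying $\lambda$ yields $\mu(r)r'=\mu(r')r$, so $\mu(r)=\mu(1)r$. The form $\varphi(\mu(1)r^2)$ cannot be definite on $\mathbb C$. Hence $\mathfrak r=\mathbb Ry$. Scale $y$ so that $a=Iy$ satisfies $[a,y]=-2y$.

The space $U=\ker\lambda\cap I\ker\lambda$ complements $\operatorname{span}(a,y)$ in $\mathfrak k$, and $[y,U]=0$. For $u\in U$, integrability gives $[a,Iu]=I[a,u]$. So $\operatorname{ad}a$ preserves $U$ and is $I$-linear there. Also $\varphi([a,u])=-\omega(y,Iu)=0$ for $u\in U$. It follows that
$$\omega(e^{t\operatorname{ad}a}u,Ie^{t\operatorname{ad}a}u)=\varphi(e^{t\operatorname{ad}a}[u,Iu])=c_0+c_1e^{-2t}$$
for constants $c_0,c_1$. Thus the eigenvalues of $\operatorname{ad}a$ on $U$ have real part $0$ or $-1$.

On $\mathfrak k^\perp/\mathfrak k$, (2.2) lets us apply Lemma 4.1 to $-\operatorname{ad}a$ and $-\operatorname{ad}y$, with the complex structure $I$. The real parts there lie in $\{0,\pm1\}$. Since $\mathfrak d/\mathfrak k^\perp\cong\mathfrak k^*$, the element $a$ is admissible.

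*Step 3: build the block.* Let $x$ span $\mathfrak d_2$ and put $z=-\frac12[x,y]$. By (4.1), $z$ is nonzero, central and isotropic. So $S=\operatorname{span}(a,x,y,z)$ is a subalgebra.

The vector $a+\mathrm iy$ lies in $P_0\subset L_I$, so $\operatorname{ad}(a+\mathrm iy)$ preserves $L_I$. This operator also preserves the even and odd parts of the grading, and on each it has the same eigenvalues as $\operatorname{ad}a$. Hence the even part $\mathfrak d_{\rm ev}$ is $I$-invariant.

Its eigenvectors for $-2$ and $2$ are $y$ and $x+\mathrm iz$. One of them lies in $L_I$, because $\mathfrak d_{\mathbb C}/L_I\cong L_I^*$. It cannot be the real vector $y$. Thus $x=Iz$, and $S$ is $I$-invariant.

Since $I\zeta\in\mathfrak d_{\rm ev}$, we have $Dy\in[\mathfrak d_{\rm ev},y]\subset S$. Also $Dz=0$ and $D$ commutes with $I$, so $DS\subset S$. The plane $S_{\mathbb C}\cap L_I$ therefore contains the nonzero vectors $e^{\mp\mathrm iD}(a+\mathrm iy)\in\ell_\pm$. So $S$ is $J$-invariant.

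The vectors $z,Iz,Jz,IJz$ have nondegenerate Gram matrix, so they form a basis of $S$. Since $z$ is central, the bracket of $S$ is determined by the nonzero number $F(IJz,Iz,Jz)$. Rescaling $z$ gives the relations of a block. Then $IJz\equiv\pm a$ modulo $[S,S]$, so $IJz$ is admissible. ∎

**Corollary 4.3.** *Suppose $\mathfrak d$ has no block, and let $Z$ be its centre. Then $C=Z+IZ+JZ+IJZ$ is abelian and acts by unitary operators, and $F$ vanishes on $\mathfrak N$.*

*Proof.* By Proposition 4.2 and (2.2), $\operatorname{ad}C$ is unitary. It kills $Z$, hence it kills $C$. A nilpotent unitary operator is zero, so $C\cap\mathfrak N=Z$.

If $\mathfrak d$ is nilpotent, then $Z=C$ is nondegenerate. It therefore meets $[\mathfrak d,\mathfrak d]=Z^\perp$ trivially, and $\mathfrak d$ is abelian. A nilpotent algebra has no block, so every nilpotent GK algebra is abelian.

In general $C^\perp\subset Z^\perp\subset\mathfrak N$. Hence $\mathfrak N=Z\oplus C^\perp$ and $Z^\perp=(Z\cap Z^\perp)\oplus C^\perp$. The restriction of $F$ makes $C^\perp\cong Z^\perp/(Z\cap Z^\perp)$ a nilpotent Lie algebra, which is a GK algebra by (2.1). So $F$ vanishes on $C^\perp$, and hence on $\mathfrak N$. ∎

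## 5. The structure of solvable GK algebras

Fix a maximal family $S_1,\dots,S_s$ of pairwise orthogonal, commuting blocks, with bases $z_i,x_i,y_i,a_i$. Let $M=(\bigoplus S_i)^\perp$. Let $X_i,Y_i,A_i$ be the actions of $x_i,y_i,a_i$ on $M$.

The operator $X_i$ is $I$-linear and $Y_i$ is $J$-linear. Let $P_i$ and $P_i'$ be their symmetric parts. By (2.2), $A_i=R_i+JP_i+IP_i'$ with $R_i$ unitary. Put $h_i=JP_i$ and $h_i'=-IP_i'$.

The $I$-linear and $I$-antilinear parts of $[A_i,X_i]=2X_i$ are $[R_i+h_i,X_i]=2X_i$ and $[h_i',X_i]=0$. The analogous equations hold for $Y_i$. Lemma 4.1 gives
$$X_i=J(h_i^2-h_i),\qquad Y_i=-I(h_i'^2-h_i'),\qquad A_i=R_i+h_i-h_i'.\tag{5.1}$$
The operators $h_i,h_i'$ are skew and symmetric, with eigenvalues in $\{0,\pm1\}$. The operator $h_i$ commutes with $I$ and anticommutes with $J$, and $h_i'$ does the reverse. The operators $R_i,h_i,h_i'$ commute with each other, since $h_i'$ commutes with $X_i$ and $X_i^t$.

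Let $H_i$ be the part of $\operatorname{ad}a_i$ with real eigenvalues. It is a derivation of $\mathfrak d$, equal to $h_i-h_i'$ on $M$. Extended by zero, $R_i=\operatorname{ad}a_i-H_i$ is also a derivation.

For $i\ne j$, the operators $H_i$ and $R_i$ commute with $X_j,Y_j,A_j$, being polynomials in $A_i$. Separating linear and antilinear parts shows that $h_i$ and $h_i'$ commute with $X_j$ and $Y_j$, and so with their transposes. Hence all the operators $h_i,h'_i,R_i$ commute. Moreover
$$h_ih_i'=0,\qquad h_ih_j=h_i'h_j'=0\quad(i\ne j).\tag{5.2}$$
For the first identity, suppose $h_i$ and $h_i'$ are both nonzero on a joint eigenvector $v$. Then $H_i=\pm2$ on $v$ or on $Jv$, which contradicts admissibility. For the second, $h_i$ commutes with $X_j$ and, by (5.1), also anticommutes with it. So it kills $\{h_j=1\}$, and also $J\{h_j=1\}=\{h_j=-1\}$. The third identity is symmetric.

We obtain an orthogonal decomposition
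$$M=\bigoplus_{0\le i,j\le s}M_{ij},\qquad M_{ii}=0\ \text{ for }i\ge1 .$$
Here $M_{ij}$ is the subspace on which $h_k^2=\delta_{ki}$ and $h_k'^2=\delta_{kj}$ for all $k\ge1$. Each summand is invariant under $I$, $J$ and all the blocks.

**Proposition 5.1.**

(a) *We have $F|_M=F_0+F_1+\dots+F_s$, where the terms are supported on the following triples of joint eigenvectors. For $F_0$, the three eigenvalues of each $h_k$ and of each $h_k'$ sum to $0$. For $F_i$ with $i\ge1$, the same holds except that the sums for $h_i$ and for $h_i'$ are both $-1$.*

(b) *We have $\mathfrak N=\operatorname{span}(x_i,y_i,z_i)\oplus(\mathfrak N\cap M)$, and $F_0$ vanishes on $\mathfrak N\cap M$.*

(c) *There is $B\subset M_{00}$, commuting with all $S_i$, such that $\mathfrak b=\operatorname{span}(a_i)\oplus B$ is an abelian complement of $\mathfrak N$. For $b\in B$, the semisimple part of $\operatorname{ad}b$ is the operator defined by $F_0(b,\cdot,\cdot)$. It is unitary and commutes with all $h_i,h_i'$.*

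*Proof.* (a) The form $F|_M$ is annihilated by $X_i$, $Y_i$ and $H_i$. It is therefore a sum of highest weight vectors for $\mathfrak{sl}_2=\operatorname{span}(h_i,X_i,X_i^t)$. So on a triple where it is nonzero, the sum for $h_i$ is at most $0$, and it equals the sum for $h_i'$.

It remains to show that the sum for $h=\sum h_i$ is at least $-1$. Put $X=\sum X_i=J(h^2-h)$, and let $hu=-u$, $hv=-v$. If $hw=-w$, each term on the right of (2.1) has sum $+1$ and vanishes. If $hw=0$, the first term vanishes, and the other two add up to
$$\tfrac12\big(F(Xu,v,Jw)+F(u,Xv,Jw)+F(u,v,XJw)\big)=0 .$$

(b), (c) Grade $\mathfrak d$ by the eigenvalues of $\sum(h_i+h_i')$, with the blocks in degree $0$. By (a) and (5.1), the bracket does not lower degree. Its degree-preserving part is a limit of isomorphic brackets, so it is a solvable Lie bracket. For this bracket, $M\oplus\operatorname{span}(z_i)$ is a subalgebra. Its quotient by the $z_i$ is a solvable Lie algebra $\mathfrak e$ with underlying space $M$ and 3-form $F_0$. Write $\operatorname{ad}^0$ and $\mathfrak N^0$ for its adjoint action and nilradical.

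*The algebra $\mathfrak e$ is a GK algebra.* The form $F_0$ is the projection of $F|_M$ to the invariants of $\operatorname{span}(h,X,X^t)$. On $M$ we have $J=\frac12(X-X^t)+J(1-h^2)$, and the last term commutes with this $\mathfrak{sl}_2$. So the projection commutes with the action of $J$ on 3-forms as a derivation. It therefore preserves (2.1), which says that the eigenvalues $\pm3\mathrm i$ do not occur. The same argument applies to $I$.

*The algebra $\mathfrak e$ has no block.* Let $M^\natural$ be the common kernel of all $h_i,h_i',R_i$. It is invariant under $I$ and $J$, it commutes with the $S_i$, and it is the common kernel of the $A_i$. The operators $h_i,h_i',R_i$ are skew derivations of $\mathfrak e$. By (2.3), $M^\natural$ contains the $I,J$-invariant subspace $C$ generated by $(\mathfrak N^0)^\perp\subset M$.

For $q\in M^\natural$, the difference $\operatorname{ad}q-\operatorname{ad}^0q$ raises degree. It kills $M_{00}$, by (a) and (5.2). So $\operatorname{ad}q$ and $\operatorname{ad}^0q$ have the same eigenvalues on $M$, and the two brackets agree on $M^\natural$. By (4.1), a block of $\mathfrak e$ would lie in $C$. It would then be a further block of $\mathfrak d$, contrary to maximality.

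By Corollary 4.3, $F_0$ vanishes on $\mathfrak N^0$, the space $C$ is abelian, and $\operatorname{ad}^0C$ is unitary. Put $B=IJ(\mathfrak N^0)^\perp\subset C$, so that $M=B\oplus\mathfrak N^0$. The $A_i$ are commuting semisimple operators preserving $\mathfrak N^0$, so
$$\mathfrak N^0=(\mathfrak N^0\cap M^\natural)+\sum A_i\mathfrak N^0\subset\mathfrak N .$$
Every nonzero element of $\mathfrak b$ has a nonzero eigenvalue. Hence $\mathfrak N=\operatorname{span}(x_i,y_i,z_i)\oplus\mathfrak N^0$. This proves (b) and the first claim of (c).

Finally, let $p\in C_{\mathbb C}$ be a joint eigenvector of $I$ and $J$. Then $\operatorname{ad}p$ preserves an eigenspace of $I$ and an eigenspace of $J$. The abelian algebra $C$ acts on $\mathfrak d$ with imaginary weights $\lambda$. So the semisimple part of $\operatorname{ad}(p+\bar p)$ acts on generalized weight spaces by $\lambda(p)-\overline{\lambda(p)}$, and is a polynomial in $\operatorname{ad}p$. Being real and skew, it is unitary. Such elements $p+\bar p$ span $C$, so $(\operatorname{ad}b)_{\rm ss}$ is unitary for all $b\in B$.

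This operator is antisymmetric and does not lower degree, so it preserves degree. Hence it equals $\operatorname{ad}^0b$, which commutes with all $h_i,h_i'$. ∎

Put $U_j=\{h_j=-1\}$ and $V_j=\{h_j'=-1\}$. The next lemma also holds after complexification.

**Lemma 5.2.** *Let $j\ge1$.*

(a) *The brackets $U_j\times U_j\to\mathbb Ry_j$ and $V_j\times V_j\to\mathbb Rx_j$ are nondegenerate. Let $u,u'\in U_j$ and $v,v'\in V_j$ satisfy $[u,u']\ne0$ and $[v,v']\ne0$. Then $[u,v]\ne0$ or $[u,v']\ne0$.*

(b) *$[U_j\cap M_{jk},V_j\cap M_{ij}]\subset M_{ik}$.*

(c) *For $i\ge1$, at least one of $M_{ij}$ and $M_{ji}$ is zero.*

*Proof.* (a) The targets are the $\mp2$-eigenspaces of $H_j$. Nondegeneracy follows from $F(x_j,u,u')=2\langle Ju,u'\rangle$ and $F(y_j,v,v')=-2\langle Iv,v'\rangle$. The Jacobi identity gives
$$\langle[u,v],[u',v']\rangle-\langle[u,v'],[u',v]\rangle=\langle[u,u'],[v,v']\rangle\ne0 .$$

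(b) The bracket lies in $M$, because the blocks preserve the orthogonal spaces $M_{jk}$ and $M_{ij}$. Suppose $F(u,v,w)\ne0$ for joint eigenvectors. By (5.2), $w$ cannot have $h_j=h_j'=1$. So the nonzero term is $F_j$, and Proposition 5.1(a) forces $w\in M_{ik}$.

(c) This follows from (a), (b) and $M_{ii}=0$. ∎

## 6. The root system of a lattice

Now let $G$ have a lattice $\Gamma$ and a left-invariant GK structure, with associated pair $(\mathfrak d,\mathfrak i)$.

### The Galois action

Let $\mathbf T_G$ be the Zariski closure of $\{\exp(\operatorname{ad}b)_{\rm ss}:b\in\mathfrak b\}$. It is a torus of automorphisms of $\mathfrak d$. It preserves $\mathfrak i$ and the blocks, and commutes with all $h_i,h_i'$. It acts faithfully on $\mathfrak n$, and is a maximal torus of the Zariski closure of $\operatorname{Ad}G|_{\mathfrak n}$.

By the theorems of Mostow and Malcev [Ra, Chs. II, III], $\mathfrak n$ has a rational form containing a full lattice preserved by $\Gamma$. After passing to a subgroup of finite index, the Zariski closure of $\operatorname{Ad}\Gamma|_{\mathfrak n}$ is a connected solvable $\mathbb Q$-group. Let $\mathbf T$ be a maximal torus of it defined over $\mathbb Q$.

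A character of $\mathbf T$ defined over $\mathbb Q$ extends to this group. Its values on $\Gamma$ are rational algebraic units, hence $\pm1$. So it is trivial.

A real unipotent automorphism in the Zariski closure of $\operatorname{Ad}G|_{\mathfrak n}$ conjugates $\mathbf T$ into $\mathbf T_G$ [Bo, §§10, 18, 19]. Transporting the rational form, we may assume $\mathbf T\subset\mathbf T_G$. Then $\mathbf T$ contains $\exp(\operatorname{ad}b)_{\rm ss}$ for all $b$ in the image of $\Gamma$ in $G/\exp\mathfrak n\cong\mathfrak b$, and this image spans $\mathfrak b$. A character trivial on $\mathbf T$ thus has modulus one on $\exp(\operatorname{ad}\mathfrak b)_{\rm ss}$. Hence every $H_i$ lies in the Lie algebra of $\mathbf T$.

From now on, *weights* are weights of $\mathbf T$, with complex weight spaces $\mathfrak d_\psi$ and $\mathfrak n_\psi$. The group $\operatorname{Aut}(\mathbb C)$ acts semilinearly on $\mathfrak n_{\mathbb C}$, preserving brackets and permuting weight spaces. It acts on $\mathcal X=X^*(\mathbf T)\otimes\mathbb R$ through a finite group $\mathcal G$ with **no nonzero fixed vector**. Let $c\in\mathcal G$ be complex conjugation.

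Let $\Delta$ be the set of nonzero weights of $\mathfrak d$. It spans $\mathcal X$. For $\psi\neq0$, the multiplicity
$$d(\psi)=\dim\mathfrak d_\psi=\dim\mathfrak n_\psi+\dim\mathfrak n_{-\psi}$$
is $\mathcal G$-invariant.

Exactly one of $x_i,y_i$ lies outside $\mathfrak i$. Let $\gamma_i$ be its weight. Let $\gamma_i^\vee=\pm H_i$, viewed as a linear form on $\mathcal X$, with the sign chosen so that $\gamma_i^\vee(\gamma_i)=2$. Put $s_i\psi=\psi-\gamma_i^\vee(\psi)\gamma_i$. Section 5 gives the following facts.

- $d(\gamma_i)=1$, and $\gamma_i^\vee(\psi)\in\{0,\pm1\}$ for $\psi\in\Delta\setminus\{\pm\gamma_i\}$.
- At most two of the $\gamma_i^\vee$ are nonzero on any one weight.
- $d$ is $s_i$-invariant. This is because $X_i:U_i\to\{h_i=1\}$ and $Y_i:V_i\to\{h_i'=1\}$ are bijections.
- $\psi+c\psi=\sum_i\gamma_i^\vee(\psi)\gamma_i$, as one sees by computing $|\psi|^2$ on $\exp(\operatorname{ad}\mathfrak b)_{\rm ss}$. Thus $c=-s_1\cdots s_s$.

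The group generated by $\mathcal G$ and the $s_i$ permutes $\Delta$, so it is finite. Let $\Phi\subset\Delta$ be the union of the orbits of the $\gamma_i$ under this group. Then $\Phi$ is a simply laced root system. Its Weyl group $W$ preserves $d$, and for $\alpha\in\Phi$,
$$d(\alpha)=1,\qquad\alpha^\vee(\psi)\in\{0,\pm1\}\ \text{ for }\psi\in\Delta\setminus\{\pm\alpha\}.\tag{6.1}$$
In particular, root spaces of orthogonal roots commute. Exactly one of $\pm\alpha$ is a weight of $\mathfrak n$. Let $\Phi^\uparrow$ be the set of those roots. It is $\mathcal G$-stable.

**Lemma 6.1.** *Let $\alpha$ be a Galois conjugate of some $\gamma_i$, and let $\alpha^\vee(\psi)=1$. If $v\in\mathfrak n_\psi$ satisfies $[v,\mathfrak n_{\alpha-\psi}]=0$, then $v\in[\mathfrak n_\alpha,\mathfrak n_{\psi-\alpha}]$.*

*Proof.* The statement is Galois-invariant, so let $\alpha=\gamma_i$. Write $\{x_i,y_i\}=\{e,f\}$ with $f\in\mathfrak i$, and lift $v$ to $\mathfrak d_\psi$. The hypothesis gives $F(f,v,\mathfrak d_{\alpha-\psi})=0$, so $[f,v]=0$. By (5.1), on the subspace where $\gamma_i^\vee=1$, the kernel of $\operatorname{ad}f$ is the image of $\operatorname{ad}e$. ∎

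### The components of $\Phi$

**Proposition 6.2.** *Each irreducible component $\Phi_0$ of $\Phi$ has type $A_{2m}$ for some $m\ge1$. Its roots can be written $\epsilon_p-\epsilon_q$, with $p,q\in\mathbb Z/(2m+1)$ and $\sum\epsilon_p=0$, so that:*

- *$\epsilon_p-\epsilon_q\in\Phi^\uparrow$ if and only if $\operatorname{ht}(p,q)\le m$;*
- *$c\epsilon_p=-\epsilon_{-p}$;*
- *the real subalgebra of $\mathfrak n$ given by these root spaces is isomorphic to $\mathfrak n_m$.*

*Let $\mathcal G_0$ be the group of products of an even number of conjugates of $c$. It acts on each component by translations of the indices, transitively on those indices. It acts trivially on $\Phi^\perp=\bigcap_\alpha\ker\alpha^\vee$.*

*Proof. The type.* No root satisfies $c\alpha=-\alpha$, since $c$ preserves $\Phi^\uparrow$. So the fixed space of $c$ contains a regular vector. Therefore $-c\in W$ is the longest element for some chamber.

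The only roots fixed by $c$ are the $\pm\gamma_i$. Indeed, any other fixed root $\alpha$ would give $2=\frac12\sum_i\gamma_i^\vee(\alpha)\alpha^\vee(\gamma_i)\le1$. In types $D$ and $E$, minus the longest element fixes two adjacent simple roots. The $\gamma_i$ are mutually orthogonal, so $\Phi_0$ has type $A_{n-1}$ for some $n\ge2$.

Orient the complete graph on the $n$ indices by setting $p\to q$ when $\epsilon_p-\epsilon_q\in\Phi^\uparrow$. The sum of the elements of $\Phi^\uparrow$ is $\mathcal G$-invariant, hence zero. So each vertex has equal in-degree and out-degree, and $n=2m+1$.

Each conjugate of $c$ preserves $\Phi_0$ and acts by $\epsilon_p\mapsto-\epsilon_{\pi p}$. Here $\pi$ is an involution that has exactly one fixed point and reverses all arrows. Call these involutions *special*.

*Every root in $\Phi^\uparrow$ is conjugate to some $\gamma_i$.* The root $\epsilon_p-\epsilon_q$ is Galois conjugate to some $\pm\gamma_i$ exactly when a special involution swaps $p$ and $q$. The span of the conjugates of the $\gamma_i$ is stable under $\mathcal G$ and the $s_i$, so it contains $\Phi$. The swapped pairs therefore form a connected graph, and the special involutions generate a transitive group. So each $p$ is the fixed point of a special involution $\pi_p$.

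The product $\pi_p\pi_q$ preserves arrows. It has odd order, because no nontrivial involution preserves them. So the dihedral group $\langle\pi_p,\pi_q\rangle$ contains a conjugate $\pi$ of $\pi_p$ with $\pi\pi_p\pi=\pi_q$. This $\pi$ is special and swaps $p$ and $q$. Hence **Lemma 6.1 applies to every $\alpha\in\Phi^\uparrow$.**

*The orientation.* Let $e_{pq}$ span $\mathfrak n_{\epsilon_p-\epsilon_q}$ when $p\to q$. Suppose $p\to q\to r$ and $p\to r$. Lemma 6.1, with $\alpha=\epsilon_p-\epsilon_q$ and $\psi=\epsilon_p-\epsilon_r$, gives $[e_{pq},e_{qr}]\ne0$.

The out-neighbours of $p$ contain no cycle $q\to r\to t\to q$. Otherwise $[[e_{pq},e_{qr}],e_{rt}]\ne0$, while $e_{rt}$ commutes with both $e_{pq}$ and $e_{qr}$. Applying $c$, the in-neighbours of a vertex contain no 3-cycle either.

So the out-neighbours of $p$ form a list $(q_1,\dots,q_m)$ with $q_i\to q_j$ for $i<j$. Put $\sigma p=q_1$. The out-neighbours of $q_1$ are $q_2,\dots,q_m$ and one vertex $w$ with $w\to p$. If $w\to q_j$, the cycle $p\to q_1\to w\to p$ would lie among the in-neighbours of $q_j$. So the list for $\sigma p$ is $(q_2,\dots,q_m,w)$, and inductively $q_j=\sigma^jp$.

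A cycle of $\sigma$ is closed under taking out-neighbours, so it has $2m+1$ vertices. We can thus label the vertices by $\mathbb Z/n$ with $\sigma p=p+1$ and with $0$ the vertex fixed by $c$. Arrow-preserving permutations commute with $\sigma$, so they are translations, and $c\epsilon_p=-\epsilon_{-p}$. The claims about $\mathcal G_0$ follow, since $c=-1$ on the $\mathcal G$-stable space $\Phi^\perp$.

*The brackets.* Scale the vectors of height one so that $\bar e_{p,p+1}=-e_{-p-1,-p}$. Normalize the others by $e_{p,q+1}=[e_{pq},e_{q,q+1}]$. The Jacobi identity then gives the brackets and the conjugation of $\mathfrak n_m$. ∎

## 7. Completion of the classification

Call $\psi\in\Delta$ *stray* if it lies neither in $\Phi$ nor in $\Phi^\perp$. We will show that there are no stray weights.

**Lemma 7.1.** *Let $i\neq j$, and consider the values of $(\gamma_i^\vee,\gamma_j^\vee)$ on the weights of $\mathfrak n$. If $(1,1)$ occurs, then $(-1,-1)$ does not occur, and $(1,-1)$ and $(-1,1)$ do not both occur.*

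*Proof.* By Lemma 5.2(c), we may assume that all weight spaces with values $(\pm1,\pm1)$ lie in $(M_{ij})_{\mathbb C}$.

If $x_i\in\mathfrak i$, the part of $M_{ij}$ where $\gamma_i^\vee=-1$ is $X_iM_{ij}\subset\mathfrak i$. Then $(-1,\pm1)$ does not occur. Similarly, if $y_j\in\mathfrak i$, then $(\pm1,-1)$ does not occur.

Otherwise $(\gamma_i^\vee,\gamma_j^\vee)=(h_i,h_j')$ on $M_{ij}$. A real vector $w\in\mathfrak i$ with values $(-1,-1)$ satisfies
$$0=\langle X_iY_jw,w\rangle=4(w,w).$$
So $\mathfrak i$ meets the $(-1,-1)$ part trivially. Since $\mathfrak i=\mathfrak i^\perp$ is stable under $H_i$ and $H_j$, it contains the whole $(1,1)$ part. ∎

**Proposition 7.2.** *There are no stray weights.*

*Proof. Step 1: the possible types.* By (6.1), the projection of a stray weight to a component $A_{2m}$ is $\pm\sum_{p\in E}\epsilon_p$ for a set $E$ with $|E|\le m$. The $\gamma_i$ in that component are, up to sign, the roots $\epsilon_p-\epsilon_{-p}$. The Weyl group moves $E$ into $\{1,\dots,m\}$, and then $|E|$ of these $\gamma_i^\vee$ are nonzero on the weight. So the sizes $|E|$ add up to at most $2$ over all components.

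Every stray weight therefore has one of the following forms, where $\chi\in\Phi^\perp$ and primes refer to a second component:
$$\pm\epsilon_p+\chi,\qquad\pm\epsilon_p\pm\epsilon'_q+\chi,\qquad\pm(\epsilon_p+\epsilon_q)+\chi\quad(m\ge2,\ p\ne q).$$

In each case the $W$-orbit contains a weight $\psi_0$ with $c\psi_0=-\psi_0$. For such a weight $\dim\mathfrak n_{\psi_0}=\dim\mathfrak n_{-\psi_0}$. This has two consequences:

- every stray weight has even multiplicity $d\ge2$;
- if $\psi$ is Galois conjugate to such a $\psi_0$, then both $\psi$ and $-\psi$ are weights of $\mathfrak n$.

A translation takes any pair $\{p,q\}$ to a pair $\{t,-t\}$. So every weight of the third type occurs in $\mathfrak n$ together with its negative. Its $W$-orbit contains a weight on which two of the $\gamma_i^\vee$ equal $1$. This contradicts Lemma 7.1. Only the first two types remain.

*Step 2: a root vector is a bracket of stray vectors.* Suppose some stray weight projects nontrivially to a component $\Phi_0$. Let $\mathfrak v\ne0$ be the sum of the $\mathfrak n_\psi$ over all such weights. By (6.1), it is a module over the copy of $\mathfrak n_m$ attached to $\Phi_0$, and this algebra acts nilpotently. Choose a weight vector in $\mathfrak v\setminus[\mathfrak n_m,\mathfrak v]$.

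The roots $\epsilon_p-\epsilon_{p+1}$ sum to zero and have the same span as $\Phi_0$. So one of their coroots equals $1$ on the weight of our vector. Apply Lemma 6.1 to that root, and then translate by $\mathcal G_0$. We obtain vectors $u\in\mathfrak d_\psi$ and $v\in\mathfrak d_\phi$, with $\psi,\phi$ stray, such that
$$\psi+\phi=\alpha:=\epsilon_0-\epsilon_1,\qquad[u,v]\ne0 .$$
We may take $u,v$ to be joint eigenvectors of all $h_i,h_i'$. If $f$ spans $\mathfrak d_{-\alpha}$, then $F(u,v,f)\ne0$. From here on we omit complexifications from the notation.

*Step 3: the position of $u$ and $v$.* Number the blocks so that $\gamma_1=\pm(\epsilon_1-\epsilon_{-1})$. Among the $\gamma_i^\vee$, only $\gamma_1^\vee$ is nonzero on $\alpha$. Exchanging $I$ and $J$ if necessary, we may assume $\mathfrak d_\alpha\subset M_{10}$.

The root $s_1\alpha=\epsilon_0-\epsilon_{-1}$ is not in $\Phi^\uparrow$, so $\mathfrak d_{s_1\alpha}\subset\mathfrak i$. If $h_1=1$ on $\mathfrak d_\alpha$, then $\mathfrak d_\alpha=X_1\mathfrak d_{s_1\alpha}\subset\mathfrak i$, which is false. So $h_1=-1$ on $\mathfrak d_\alpha$, and $h_1f=f$.

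The vectors $u,v,f$ lie in $\mathfrak N\cap M$. By Proposition 5.1, $F_j(u,v,f)\ne0$ for some $j\ge1$. If $j=1$, then $h_1=-1$ on both $u$ and $v$. In that case $h_1'$ kills all three vectors, which is impossible for $F_1$. Hence $j\ne1$. After exchanging $u$ and $v$ if necessary, Proposition 5.1(a) gives
$$u\in U_j\cap M_{j0},\qquad v\in V_j\cap M_{1j},\qquad h_1v=-v .$$

Both $\gamma_1^\vee$ and $\gamma_j^\vee$ are nonzero on $\phi$. So $\gamma_j$ lies in another component $\Phi_0'$. Since $\alpha^\vee(\phi)=1$, we have
$$\phi=-\epsilon_1\pm\epsilon'_q+\chi,$$
where $\gamma_j$ is $\epsilon'_q-\epsilon'_{-q}$ up to sign. By Lemma 5.2(c), $M_{j1}=0$. So the whole space $\mathfrak d_\phi$ lies in $V_j\cap M_{1j}$.

*Step 4: both components have type $A_2$.* We have $d(\phi)\ge2$ and $d(\alpha)=1$. So there is $0\ne v_0\in\mathfrak d_\phi$ with $[u,v_0]=0$. Choose $v'\in V_j\cap M_{1j}$ of weight $-s_j\phi$ with $[v_0,v']\ne0$.

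By Lemma 5.2, $[u,v']$ is a nonzero vector of $M_{10}$. On it $h_1=H_1=1$. Its weight is
$$\nu=\alpha-\phi-s_j\phi=(\epsilon_0+\epsilon_1)\mp(\epsilon'_q+\epsilon'_{-q})-2\chi .$$
This weight is stray. By Step 1, that is possible only if $\Phi_0$ and $\Phi_0'$ both have type $A_2$, where the sum of two $\epsilon$'s is minus the third.

*Step 5: two components of type $A_2$.* Now $\gamma_1=\epsilon_1-\epsilon_{-1}$, so $\gamma_1^\vee(\alpha)=-1$ and $\gamma_1^\vee=H_1$. Write $[u,v']=X_1w$ with $w$ of weight $s_1\nu$. Choose $w'\in\mathfrak d_{-\nu}$ with $F(x_1,w,w')\ne0$. Since $\mathfrak i$ is abelian, one of $w,w'$ lies outside $\mathfrak i$. Its weight is then a weight of $\mathfrak n$, of the second type, with $(\gamma_1^\vee,\gamma_j^\vee)=(-1,0)$.

The values of $(\gamma_1^\vee,\gamma_j^\vee)$ identify the $W$-orbit of this weight with $\{0,\pm1\}^2=(\mathbb Z/3)^2$. The group $\mathcal G_0$ acts on this orbit by translations. A group is never the union of two proper subgroups, so some element acts nontrivially on both coordinates. It translates by $\pm(1,1)$ or by $\pm(1,-1)$.

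The weight $(0,0)$ is negated by $c$. So its conjugates and their negatives all occur in $\mathfrak n$.

- In the first case, the values $(1,1)$ and $(-1,-1)$ both occur in $\mathfrak n$.
- In the second case, $(1,-1)$ and $(-1,1)$ both occur. So does $(1,1)=(-1,0)+(-1,1)$.

Either case contradicts Lemma 7.1. ∎

### Proof of Theorem B

The "if" part was proved in §3. Conversely, suppose $G$ has a left-invariant GK structure. Let the components of $\Phi$ have types $A_{2m_1},\dots,A_{2m_k}$, so that $s=\sum m_j$. If $s=0$, then $\Phi$ is empty and $k=0$.

By Proposition 7.2, $M$ is the sum of $M_{00}$, whose weights lie in $\Phi^\perp$, and of root spaces.

We claim that $F_i(q,\cdot,\cdot)=0$ for $q\in M_{00}$ and $i\ge1$. A nonzero value on weight vectors would involve root vectors $u\in U_i$ and $v\in V_i$ whose roots sum to an element of $\Phi^\perp$. The two roots would then be opposite. But $h_i$ is skew, so $h_i=1$ on the root space opposite to $u$. That space therefore does not lie in $V_i$. This proves the claim.

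By the claim and Proposition 5.1(c), $\operatorname{ad}B$ is unitary. So $\mathfrak b$ acts semisimply. By the claim and Proposition 5.1(b),
$$[M_{00}\cap\mathfrak N,\mathfrak N]\subset\mathfrak N^\perp\subset\mathfrak i .$$
So the image $\mathfrak z$ of $M_{00}\cap\mathfrak N$ in $\mathfrak n$ is central in $\mathfrak n$. Together with Proposition 6.2, this gives
$$\mathfrak g=\mathfrak b\ltimes(\mathfrak n_{m_1}\oplus\dots\oplus\mathfrak n_{m_k}\oplus\mathfrak z).$$

On $\mathfrak z$ the eigenvalues of $\mathfrak b$ are imaginary. On $\mathfrak n_{m_j}$ the action is diagonal, and its real parts are combinations of the $H_i$. The $H_i$ form a basis of $\bigoplus\mathfrak a_{m_j}$. The sum of the eigenvalues on the vectors $e_{p,p+1}$ is real and has real part zero, so it vanishes. Hence $\mathfrak b$ acts on $\mathfrak n_{m_j}$ through $\mathfrak t_{m_j}$. Absorbing the $\mathfrak b$-fixed part of $\mathfrak z$ into $\mathfrak b$ gives (1.1).

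For the last assertion, note that the $R_i$ and $\operatorname{ad}B$ are commuting unitary derivations that preserve $\mathfrak i$ and kill $\mathfrak b$. Remove them by a modification. The resulting Lie algebra is $\bigoplus\mathfrak g_{m_j}\oplus\mathbb R^{2d}$, where the last summand is the image of $M_{00}$.

The summand $\mathfrak g_{m_j}$ is the image of $\sum(S_i+\operatorname{im}h_i+\operatorname{im}h_i')$, summed over the $\gamma_i$ in the $j$-th component. These subspaces of $\mathfrak d$, together with $M_{00}$, are mutually orthogonal and invariant under $I$ and $J$. The ideal $\mathfrak i$ is $\mathbf T$-stable, lies in $\mathfrak N$, and contains the $z_i$. So it is the sum of its intersections with these subspaces. Hence $(g,J_\pm)$ is a product structure. ∎

### Proof of Corollary C

(1) The nilradical of (1.1) is the direct sum of the $\mathfrak n_{m_j}$ and an abelian algebra. The dimension of $\mathfrak g$ is at least $\sum_j2m_j(m_j+1)$. Theorem A gives sharpness.

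(2) If $G$ is completely solvable, then $c$ fixes every weight. It does not fix $\epsilon_0-\epsilon_1$, so $k=0$. Then $\mathfrak b$ acts semisimply with eigenvalues that are both real and imaginary. So $\mathfrak g$ is abelian.

(3) The manifolds of Theorem A are SKT. The algebra $\mathfrak n_m$ has step $m$ and derived length $\lfloor\log_2m\rfloor+1$. ∎
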